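\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{con}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\sO}{\mathcal O}
\newcommand{\Tt}{\mathfrak t}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\mathsf d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\VW}{VW}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Tot}{Tot}
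\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}

\title{Counting twisted sheaves and S-duality on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We calculate the Vafa-Witten invariants of all $\mu_r$-gerbes, in every rank $r$, over a minimal surface of Kodaira dimension one with positive Euler number and no multiple fibres. The base curve may have any genus, and strictly semistable Higgs sheaves are included. Up to an explicit factor, each nonzero invariant is a Ramanujan sum times the Euler number of a Hilbert scheme of points. As an application we prove the S-duality conjecture for $\SU(r)$ and $\SU(r)/\zz_r$ on these surfaces in all ranks.
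\end{abstract}

\maketitle

\section{Introduction}

Vafa and Witten \cite{VW} predicted that $\tau\mapsto-1/\tau$ exchanges the partition functions of a surface for the gauge groups $\SU(r)$ and $\SU(r)/\zz_r$. Jiang \cite{J} proposed to define the second function by counting twisted Higgs sheaves on all $\mu_r$-gerbes. He proved the prediction for $\pp^2$ in rank two and for K3 surfaces in prime rank. The goal of this paper is to prove it in every rank for properly elliptic surfaces with positive Euler number and no multiple fibres, over a curve of any genus.

\subsection{The S-duality conjecture}

Let $S$ be a smooth projective surface with torsion free cohomology and $K_S^2=0$, and put $\chi=\chi(\sO_S)$. Let $K(S)$ be the even topological $K$-group, with Euler pairing $\chi(\cdot,\cdot)$. A class $w\in H^2(S,\mu_r)$ defines a $\mu_r$-gerbe. A lift $c\in H^2(S,\zz)$ of $w$ trivializes its Brauer class topologically. A twisted sheaf then has a class in $K(S)$, whose Chern character is the twisted Chern character of \cite{HS} for the $B$-field $c/r$.

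For $v\in K(S)$ with $\rk v=r$ and $c_1(v)=c$, the twisted Vafa-Witten invariant $\VW(v)$ is a virtual count of semistable twisted Higgs sheaves of class $v$ with fixed determinant and trace zero. It is defined through Joyce-Song pairs and $\cc^*$-localization, see \S\ref{sec_VW}. For algebraic $c$ it is the invariant of Tanaka-Thomas \cite{TT1,TT2}. With $\ee(x)=e^{2\pi ix}$ and $q=\ee(\tau)$ we set
\[
Z_w(\tau)=r^{-b_1(S)}\sum_{\rk v=r,\ c_1(v)=c}(-1)^{\chi-\chi(v,v)}\,\VW(v)\,q^{-\chi(v,v)/2r},
\]
\[
Z_w^{\SU(r)}=r^{b_1(S)-1}Z_w,\qquad
Z_w^{\SU(r)/\zz_r}=\sum_{u\in H^2(S,\mu_r)}\ee(u\cdot w/r)\,Z_u .
\]
For $b_1(S)=0$ these are the conventions of Jiang-Kool \cite{JK}. In them, \cite[Conjecture 1.7]{J} takes the following form.

\begin{con}\label{con_S}
We have
$Z_w^{\SU(r)}(-1/\tau)=(-1)^{(r-1)\chi}\,(r\tau/i)^{-e(S)/2}\,Z_w^{\SU(r)/\zz_r}(\tau)$.
\end{con}

For K3 surfaces this is proved in \cite{J,JK} in prime rank and in \cite{JT} in all ranks, using \cite{TT2,MT}. For other surfaces with $p_g>0$ there are physical predictions \cite{VW,LL} and conjectural formulas \cite{GKL}. Laarakker \cite{La} expressed the vertical part of the invariants by universal series, which Arbesfeld, Kool and Laarakker \cite{AKL} determined in rank two. On an elliptic surface, sheaves whose rank and fibre degree are coprime are related to Hilbert schemes of points by Bridgeland \cite{Br1} and Yoshioka \cite{Yo1}. Nesterov \cite{Ne} studied reduced invariants of the product of a curve and an elliptic curve. Conjecture \ref{con_S} needs all fibre degrees, all gerbes and all components of the $\cc^*$-fixed locus.

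\subsection{S-duality conjecture for elliptic surfaces}

Let $\pi:S\to C$ be a minimal projective surface of Kodaira dimension one, with $e(S)>0$ and without multiple fibres. We do not assume that $\pi$ has a section or that its fibres are irreducible. Let $g$ be the genus of $C$ and $f$ the class of a fibre. Write $\dv(v)$ for the divisibility of $v$ in $K(S)$, and
\[
R_m(k)=\sum_{a\in(\zz/m)^\times}\ee(ak/m)
\]
for the Ramanujan sum. We put $e(S^{[n]})=0$ unless $n\in\zz_{\ge0}$.

\begin{thm}\label{thm_formula}
Let $v\in K(S)$ have rank $r>0$, and put
\[
m=\gcd\big(r,c_1(v)\cdot f\big),\qquad n=\frac12\Big(\chi-\frac{\chi(v,v)}{m^2}\Big).
\]
Then, for every polarization,
\[
\VW(v)=\begin{cases}
r^{2g}\,m^{2g-3}\,R_m(\dv(v))\,e(S^{[n]}) & \text{if } c_1(v)\in mH^2(S,\zz)+\zz f,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm_S}
For all $r\ge1$ and $w\in H^2(S,\mu_r)$, the series $Z_w$ is holomorphic on the upper half plane, and
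\[
Z_w(-1/\tau)=(-1)^{(r-1)\chi}\,r^{-b_2(S)/2}\,(\tau/i)^{-e(S)/2}\sum_{u\in H^2(S,\mu_r)}\ee(u\cdot w/r)\,Z_u(\tau).
\]
Thus Conjecture \ref{con_S} holds for $S$ in every rank.
\end{thm}

For example, let $r$ be prime and $G=\eta^{-12\chi}$. Then
\[
Z_w=\begin{cases}
\frac1r\sum_{j=0}^{r-1}(-1)^{jr\chi}\,\ee\big(\frac{j(r-1)c^2}{2r}\big)\,G\big(\frac{\tau+j}{r}\big)& \text{if } w\cdot f\ne0,\\[2pt]
(-1)^{(r-1)\chi}\,r^{2g-3}R_r(k)\,G(r\tau)&\text{if } w=kf,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{rmk}
The conjecture of \cite{J} is stated for all surfaces, and we do not prove it in that generality. Our argument does not cover multiple fibres, where the Fourier-Mukai partner that we need is an orbifold. It also does not cover surfaces of general type.
\end{rmk}

\subsection{The method}

We write localized virtual classes in terms of constructible functions. Hall algebra identities can then be applied to $\VW$ itself, and not only to its Behrend-weighted version. A Fourier-Mukai transform turns twisted Higgs sheaves into untwisted one-dimensional sheaves. Their invariants are read off from the poles of a stable pair series, which is a sum of universal terms indexed by a thickness $\ell\le m$.

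The terms with $\ell<m$ have no poles. We see this by evaluating them on elliptic surfaces without a section, where Jacobians of spectral curves force vanishing. The poles of the term $\ell=m$ are determined by a K3 surface and by surfaces without singular fibres.

The passage through rank zero and stable pairs is used for K3 surfaces in \cite{MT,Th} and for Enriques surfaces in \cite{Ob}. That a localized contribution does not see the divisibility of the class is a key point of Thomas \cite{Th}. The use of Jacobian actions follows Toda \cite{To2}.

\subsection{Outline}

Preliminaries are in \S\ref{sec_prelim}. In \S\ref{sec_VW} we define the invariants and show that they do not depend on the polarization. The Fourier-Mukai transform is in \S\ref{sec_FM}, and stable pairs are studied in \S\ref{sec_PT}. We prove Theorem \ref{thm_formula} in \S\ref{sec_calc} and Theorem \ref{thm_S} in \S\ref{sec_S}.

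\subsection{Convention}

We work over $\cc$. The torus $T=\cc^*$ scales the fibres of $X=\Tot(K_S)$ with character $\Tt$, and $t=c_1(\Tt)$. Higgs sheaves on $S$ are identified with compactly supported sheaves on $X$. The genus of an integral curve means the genus of its normalization. We write $C^{(k)}$ for the $k$-th symmetric product.

\section{Preliminaries}\label{sec_prelim}

\subsection{Elliptic surfaces}

The proof uses auxiliary surfaces, so we work with a slightly larger class.

\begin{defn}
A projective, relatively minimal elliptic surface $\pi:S\to C$ without multiple fibres is \emph{admissible of type $(\chi,g)$} if $H_1(S,\zz)\cong H_1(C,\zz)$, the class $f$ is primitive, and $p_g>0$.
\end{defn}

The surfaces of Theorem \ref{thm_formula} are admissible \cite{FM}, and so are projective elliptic K3 surfaces. An admissible surface has torsion free cohomology and $\Pic^0(S)=\Pic^0(C)$. Moreover
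\[
K_S=\pi^*A,\qquad \kappa:=\deg A=2g-2+\chi,\qquad p_g=\chi+g-1,\qquad b_2=12\chi+4g-2 .
\]
The Kodaira dimension is one exactly when $\kappa>0$. We put $V=H^0(K_S)\neq0$, on which $T$ acts with weight one. If $\sigma\in H^2(S,\zz)$ and $\sigma\cdot f=1$, then $\sigma^2\equiv\chi \bmod 2$. The lattice $\Lambda=\langle\sigma,f\rangle^\perp$ is even and unimodular, so
\begin{equation}\label{eq_lattice}
\Lambda\cong U^{\oplus 2p_g}\oplus E_8(-1)^{\oplus\chi}.
\end{equation}
An integral curve in $S$ or $X$ is \emph{horizontal} if it dominates $C$, and \emph{vertical} otherwise. A curve class $\beta$ is horizontal if $\beta\cdot f>0$.

\subsection{Virtual classes and constructible functions}

Let $Y$ be a quasi-projective scheme with a linearized $T$-action and proper fixed locus. A $T$-invariant constructible function $\varphi$ has an equivariant Chern-Schwartz-MacPherson class $\sum_k c_k^T(\varphi)$, where $k$ is the dimension \cite{Oh}. Define
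\[
\langle\varphi\rangle=\sum_k(-t)^k\int_Yc_k^T(\varphi)\in\qq,
\]
where the integral is taken by localization. Given an invariant map $Y\to\Pic^d(C)$, we can push forward to $\Pic^d(C)$ instead of integrating. This gives a class $\langle\varphi\rangle_{\Pic}\in H_*(\Pic^0(C),\qq)[t^{\pm1}]$. We multiply such classes by the Pontryagin product.

\begin{lem}\label{lem_CSM}
\begin{enumerate}
\item Both brackets are invariant under proper equivariant pushforward, and multiplicative for external products.
\item We have $\langle1_V\rangle=0$ and $\langle1_{\Pic^0(C)}\rangle_{\Pic}=(-t)^g[\Pic^0(C)]$.
\item Suppose $Y$ has an equivariant perfect obstruction theory which is symmetric of weight one, so that the obstruction sheaf is $\Omega_Y\otimes\Tt$. Then
$[Y]^{\vir}=\sum_k(-t)^kc_k^T(\nu_Y)$, where $\nu_Y$ is the Behrend function.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds for the classes $c^T_*$ themselves. For smooth $Y$ we have $\sum_k(-t)^kc_k^T(1_Y)=e(T_Y\otimes\Tt^{-1})$, which gives (2).

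Part (3) is an equivariant form of Behrend's theorem; compare \cite{AMSS}. Embed $Y$ equivariantly in a smooth variety $M$, and write $\nu_Y=\sum n_Z\mathrm{Eu}_Z$. By \cite[\S2, \S4]{Be}, the virtual class is the intersection of the zero section with the obstruction cone in $\Omega_M|_Y\otimes\Tt$, and the cycle of this cone is $\sum(-1)^{\dim Z}n_Z[T^*_ZM]$. The cone is $T$-invariant, so this holds equivariantly. Let $\widetilde T$ be the tautological bundle on the Nash blow-up of $Z$. The intersection of $[T_Z^*M]$ with the zero section is the pushforward of $e(\widetilde T^\vee\otimes\Tt)$, which is $(-1)^{\dim Z}\sum_k(-t)^kc_k^T(\mathrm{Eu}_Z)$.
\end{proof}

\section{Generalized twisted Vafa-Witten invariants}\label{sec_VW}

Let $S$ be admissible, with a Brauer class $\alpha$ and a topological trivialization of $\alpha$.

\subsection{Hall algebras and the integration map}

The stack of compactly supported $\alpha$-twisted sheaves on $X$ is the $(-1)$-shifted cotangent stack of the stack of twisted sheaves on $S$. So it satisfies the Behrend function identities \cite{Bu}, and Joyce-Song theory \cite{JS} applies.

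We use the integration map fibrewise over an additive invariant $b$, that is, a map to a commutative monoid which is additive in exact sequences. Its values are then constructible functions on the monoid, with convolution $*$ as the product. There are two cases.
\begin{itemize}
\item For torsion free Higgs sheaves, $b$ is the characteristic polynomial in the Hitchin base $\bigoplus_{i=1}^rH^0(K_S^i)$, together with the determinant.
\item For one-dimensional sheaves $F$, it is the cycle in the seminormalized Chow variety $\Chow(X)$, together with $\det R\pi_*F\in\Pic(C)$. In the twisted case we first tensor $F$ with the dual of a twisted vector bundle.
\end{itemize}
Given a stability condition, let $J(v)$ be the function obtained by integrating Joyce's element $\epsilon(v)$. If there are no strictly semistable objects, it is the pushforward of the Behrend function of the moduli space. Wall-crossing \cite{Jo}, \cite[Theorem 5.18]{JS} gives the following.

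\smallskip
\noindent(W) \emph{Crossing finitely many walls changes $J(v)$ by a linear combination of products $J(v_1)*\cdots*J(v_k)$ with $k\ge2$. For one-dimensional sheaves it does not change, because the Euler form of $X$ vanishes on them.}
\smallskip

Suppose that $v$ has positive rank, or has rank zero and a horizontal curve class. The determinant $\dd$ in $b$ satisfies $\dd(F\otimes\pi^*M)=\dd(F)\otimes M^k$ for $M\in\Pic^0(C)$, with some $k>0$. So $J(v)$ does not depend on the determinant. We regard
\[
\bar J(v)=k^{-2g}J(v)
\]
as a function on the Hitchin base or the Chow variety. It does not depend on the choice of $\dd$ with this property. Indeed, for two choices, both normalizations are the Euler integral over the quotient stack by $\Pic^0(C)$ of the product of the two targets.

The group $V$ translates the fibres of $X$ and preserves $\bar J(v)$. There is an additive trace map to $V$. For a cycle, it is the trace over $C$ of the tautological section on the horizontal part. It splits the Hitchin base, or the Chow variety, as $V\times\{\tr=0\}$. We define
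\[
N(v)=(-1)^{g+p_g}\big\langle\bar J(v)|_{\tr=0}\big\rangle .
\]
For untwisted one-dimensional sheaves with curve class $\beta$ and Euler characteristic $n$ we write $N(\beta,n)$. By (W) and tensoring with $\sO(f)$, it depends only on $\beta$ and on $n$ modulo $\beta\cdot f$.

\begin{lem}\label{lem_product}
Let $\varphi_1,\varphi_2$ be functions for two such classes, invariant under $T$ and $V$. Then both brackets vanish on $(\varphi_1*\varphi_2)|_{\tr=0}$.
\end{lem}

\begin{proof}
The addition map is proper, and the preimage of $\{\tr=0\}$ is $V\times\{\tr=0\}\times\{\tr=0\}$. The function $\varphi_1\boxtimes\varphi_2$ is constant along $V$. Apply Lemma \ref{lem_CSM}(1),(2).
\end{proof}

\subsection{Joyce-Song twisted pairs}

Fix a polarization $H$, a twisted vector bundle $\Xi$, a class $v$ of rank $r>0$, and $n\gg0$. Gieseker stability is defined by the polynomial $p_E(n)=\chi(\Xi,E(nH))$. Let $P^\perp$ be the moduli space of Joyce-Song stable pairs $\Xi(-nH)\to E$, where $(E,\phi)$ is a semistable twisted Higgs sheaf of class $v$ with fixed determinant and $\tr\phi=0$.

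By Lemma \ref{lem_CSM}(3), every symmetric obstruction theory of weight one on $P^\perp$ gives
\[
\int_{[(P^\perp)^T]^{\vir}}\frac1{e(N^{\vir})}=\langle\nu_{P^\perp}\rangle .
\]
So the right side is the pair invariant of \cite{TT2,J}. Since $p_g>0$, their definition reads as follows.

\begin{defn}
The invariant $\VW(v)$ is given by $\langle\nu_{P^\perp}\rangle=(-1)^{p_v(n)-1}p_v(n)\VW(v)$.
\end{defn}

\begin{prop}\label{prop_VW}
We have $\VW(v)=r^{2g}N(v)$. This number is independent of $n$, $\Xi$ and $H$.
\end{prop}

\begin{proof}
Let $P$ be the space of pairs with arbitrary determinant and trace. By \cite[Theorem 5.27]{JS}, whose proof uses only the exact functor $\Hom(\Xi(-nH),-)$,
\[
b_*\nu_P=(-1)^{p_v(n)-1}p_v(n)J(v)+(\text{products of at least two }J\text{'s}).
\]
The space $P$ is smooth over the stack of Higgs sheaves, and this stack is \'etale locally a product with $V\times\Pic^0(C)$. Hence $\nu_{P^\perp}=(-1)^{g+p_g}\nu_P$ on $P^\perp$. The Hitchin map is proper, so Lemmas \ref{lem_CSM} and \ref{lem_product} give the first claim.

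For a $\mu_H$-semistable Higgs sheaf, consecutive Harder-Narasimhan slopes of the underlying sheaf differ by at most $K_S\cdot H$. By the Bogomolov inequality and the Hodge index theorem, its discriminant satisfies
\begin{equation}\label{eq_Bog}
\Delta\ge-a_r\,(K_S\cdot H)^2/H^2
\end{equation}
for a constant $a_r$. As in \cite[\S4.C]{HL}, this bound makes the walls for $v$ locally finite in the ample cone. So any two Gieseker stability conditions are joined, through slope stability conditions, by finitely many wall-crossings. Apply (W) and Lemma \ref{lem_product}.
\end{proof}

\section{Fourier-Mukai transform to one-dimensional sheaves}\label{sec_FM}

Let $S$ be admissible with $\chi>0$, and let $v$, $r$, $m$ be as in Theorem \ref{thm_formula}. Write $\sO_f\in K(S)$ for the class of the structure sheaf of a fibre. Then $m$ is the divisibility of $v\cdot\sO_f$.

\begin{prop}\label{prop_FM}
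There are an admissible surface $S'\to C$ of the same type and an isometry $\Phi:K(S)\to K(S')$ commuting with multiplication by $\sO_f$, with the following properties. The class $\Phi(v)$ has rank zero, its first Chern class $\beta$ lies in $\NS(S')$, and $\beta\cdot f=m$. If $n=\chi(\Phi(v))$, then $N(v)=N(\beta,n)$.
\end{prop}

\begin{proof}
\emph{Step 1: the transform.}
The class $v\cdot\sO_f/m$ is primitive and there are no multiple fibres. So for a generic twisted Gieseker stability on vertical sheaves, all semistable sheaves of this class are stable. Let $S'$ be the component of their moduli space which dominates $C$, and let $\mathcal P_z$ be the sheaf given by $z\in S'$. We have $\mathcal P_z\otimes K_S\cong\mathcal P_z$ and $\dim\Ext^1(\mathcal P_z,\mathcal P_z)=2$. By \cite{Br1}, with twisted universal sheaves as in \cite{Ca,Yo2}, the surface $S'$ is smooth and there is an equivalence
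\[
\Psi:D^b(S',\alpha')\to D^b(S,\alpha),\qquad \Psi(\sO_z)=\mathcal P_z .
\]
It is linear over $C$ and commutes with Serre functors. Hence $K_{S'}$ is the pullback of $A$. The surface $S'$ has the same Jacobian fibration as $S$, so it is admissible of the same type.

Let $\Phi=\Psi^{-1}$. Since $A$ comes from $C$, both functors act on Higgs sheaves. After a topological trivialization of $\alpha'$, the functor $\Phi$ gives the isometry. We have $\chi(v,\mathcal P_z)=0$ and $\Phi(v)\cdot\sO_f=m[\sO_z]$, so $\Phi(v)$ has rank zero and $\beta\cdot f=m$. A multiple of $v$ is the class of a complex of twisted sheaves, so $\beta$ is algebraic.

The transform $\Psi F$ of a sheaf has only the cohomology sheaves $\Psi^0F$ and $\Psi^1F$. The second is vertical if $\dim F\le1$. For a vertical sheaf $B$, the complex $\Phi B$ lies in degrees $-1,0$, and $\Psi^0(\mathcal H^{-1}\Phi B)=0$. Suppose $E$ is torsion free and its generic fibre is semistable with the same slope as $v$. Then $\Ext^2(E,\mathcal P_z)=0$ for all $z$, and $\Ext^*(E,\mathcal P_z)=0$ for general $z$. So $\Phi E$ is a pure one-dimensional sheaf.

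\emph{Step 2: stability.}
This step adapts an argument of Yoshioka \cite{Yo1} to Higgs sheaves. Take $H=H_0+kf$ with $k\gg0$. The bound \eqref{eq_Bog} is uniform in $k$. As in \cite[\S5.3]{HL}, every semistable Higgs sheaf of class $v$ then has semistable generic fibre, and its Higgs subsheaves of the same $H$-slope have the same fibre slope. Here Higgs and ordinary semistability agree on the generic fibre, since $K_S$ is trivial on it.

Put $\theta(E')=r\,p_{E'}-\rk(E')\,p_v$, and $\theta(F)=\theta(\Psi F)$ for one-dimensional sheaves $F$ on $X'=\Tot(K_{S'})$. The polynomial $\theta(F)$ does not depend on $k$. Note that $\theta(B)>0$ for a nonzero vertical sheaf $B$ on $S$. Call $F$ of class $\Phi(v)$ \emph{$\theta$-semistable} if $\theta(F')\le0$ for all $F'\subset F$. Only finitely many curve classes occur among the $F'$, so we may replace $\theta$ by its value at one large integer. It then has the form $a\chi(F')+l([F'])$, with $a>0$ and $l$ linear in the curve class. This is a slope stability with a $B$-field, and the semistable sheaves are bounded.

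Let $E$ be semistable of class $v$, and $F'\subset\Phi E$. Then $\Psi^0F'\subset E$, so
\[
\theta(F')=\theta(\Psi^0F')-\theta(\Psi^1F')\le0 .
\]
Conversely, let $F$ be $\theta$-semistable. If $B=\Psi^1F\neq0$, there is a nonzero map $F\to\mathcal H^{-1}\Phi B$. Its image $F''$ has $\Psi^0F''=0$, hence $\theta(F'')<0$, which is impossible. So $E=\Psi F$ is a sheaf, and its generic fibre is a semistable bundle. If its torsion $B$ is nonzero, then $\Phi B$ is a sheaf with a nonzero map to $F$. The image $F'$ is vertical and has $\Psi^1F'=0$, hence $\theta(F')>0$, which is again impossible.

A saturated Higgs subsheaf of $E$ with the same fibre slope transforms to a subsheaf of $F$, so it does not destabilize. Those of smaller fibre slope do not destabilize for $k\gg0$, by boundedness. Thus $E$ is semistable. The same argument matches the subobjects with $\theta=0$ on the two sides.

So $\Phi$ identifies the two moduli stacks, their Behrend functions and the elements $\epsilon$. The characteristic polynomial of $E$ is the $(r/m)$-th power of the equation of the image of $[F]$ in $\Tot(A)$. It annihilates $F$. The cycles which lie in the zero locus of their own polynomial form a closed set, proper over the Hitchin base. By Lemma \ref{lem_CSM}(1), $N(v)$ is the invariant $N(\Phi(v))$ of $\theta$-semistable $\alpha'$-twisted sheaves.

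\emph{Step 3: removing the twist.}
Fix a cycle $\gamma$ with support $\Gamma\subset X'$. Since $\Gamma$ is a curve, its Brauer group vanishes and twisted line bundles extend to all thickenings. So there is an $\alpha'$-twisted line bundle on the formal completion along $\Gamma$. After tensoring with an untwisted one, its topological class has degree zero on every component of $\Gamma$.

Tensoring with this bundle identifies untwisted and twisted sheaves supported on $\Gamma$. It preserves classes in $K(S')$, hence $\theta$. It also preserves versal deformation rings, hence Behrend functions. So the twisted and untwisted functions $\bar J$ agree at $\gamma$. By (W), the untwisted function is $\bar J(\beta,n)$.
\end{proof}

\section{Stable pairs on the local elliptic surface}\label{sec_PT}

In this section $S$ is admissible and all sheaves are untwisted.

\subsection{Virtual classes and wall-crossing}

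Let $P_n(X,\beta)$ be the moduli space of Pandharipande-Thomas stable pairs $\sO_X\to F$. By \cite[Theorem 4.1.3]{To3}, it is open in the stack of rank one D0-D2-D6 bound states, and this stack is the $(-1)$-shifted cotangent stack of the derived stack of pairs $\sO_S\to F$. So it has a symmetric obstruction theory with
\begin{equation}\label{eq_Tvir}
T^{\vir}=\VV-\Tt\,\VV^\vee,\qquad \VV=R\Gamma(F)-R\Hom_S(F,F).
\end{equation}

Suppose $\beta$ is horizontal. Then $V\to\Hom(F,F\otimes K_S)$ is injective, so the trace $\Ext^2(F,F)\to H^2(\sO_S)$ is surjective. Pull back the derived stack of pairs from the derived Picard stack to the classical one. The result is quasi-smooth, with tangent class $\VV+\sO^{\oplus p_g}$. Its shifted cotangent stack contains
\[
P_n(X,\beta)/V\cong\{\tr=0\}\subset P_n(X,\beta)
\]
as an open set. This gives the \emph{reduced} symmetric obstruction theory.

Push the virtual classes forward to $\Pic(C)$ by $\det R\pi_*F$, and sum them with weights $(-y)^n$, keeping track of $\beta$. Let $\sP^{v}$ be the resulting series for the vertical classes, including $\beta=0$. Let $\sP^h$ be the series of reduced classes for the horizontal $\beta$.

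\begin{prop}\label{prop_Toda}
Let $m=\beta\cdot f>0$. The coefficient of $[\Pic^0(C)]$ in the $\beta$-term of $\sP^h/\sP^v$ is
\[
-m^{2g}t^g\sum_{n>0}nN(\beta,n)y^n+(\text{a Laurent polynomial in }y).
\]
\end{prop}

\begin{proof}
We use the product formula of Bridgeland \cite{Br2} and Toda \cite{To1}, fibrewise over $\Chow(X)\times\Pic(C)$:
\[
\sum_{\beta,n}b_*\nu_{P_n(X,\beta)}(-y)^n=\exp\Big(-\sum_{\beta>0,\,n>0}nJ(\beta,n)y^n\Big)*\mathsf L .
\]
Here each $\beta$-term of $\mathsf L$ is a Laurent polynomial in $y$. The formula comes from integrating identities in the Hall algebra of D0-D2-D6 bound states. The integration needs the Behrend function identities, which hold on our $X$ by \cite{To3} and \cite{Bu}.

All functions in the formula are invariant under $T$ and $V$. Send a vertical function $\varphi$ to $\langle\varphi\rangle_{\Pic}$, and a horizontal one to $\varepsilon(-1)^{p_g}\langle\varphi|_{\tr=0}\rangle_{\Pic}$, where $\varepsilon^2=0$. By Lemmas \ref{lem_CSM} and \ref{lem_product} this is a ring homomorphism. Since $P_n(X,\beta)\to\Chow(X)$ is proper, it sends the left side to $\sP^v+\varepsilon\sP^h$. It sends a horizontal $J(\beta,n)$ to $\varepsilon\,m^{2g}t^gN(\beta,n)[\Pic^0(C)]$. Now compare the coefficients of $\varepsilon$ in the logarithms.
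\end{proof}

\subsection{The $T$-fixed loci}

A fixed pair has $F=\bigoplus_{i\ge0}F_i\otimes K_S^{-i}\Tt^{-i}$. Each $\sO_S\to F_i$ is a stable pair on $S$, and there are maps $F_i\to F_{i+1}$ compatible with the sections. The derived dual of $[\sO_S\to F_i]$ is a sheaf $\mathcal I_i=I_{Z_i}(C_i)$, with $Z_i\in S^{[n_i]}$ and $C_i$ an effective divisor. So the fixed locus is a union of the nested Hilbert schemes of \cite{GT2}, which parametrize chains
\[
\sO_S\subset\cdots\subset\mathcal I_1\subset\mathcal I_0 .
\]
Let $\beta_j$ be the class of the effective divisor $D_j=C_{j-1}-C_j$. Then $\beta=\sum_{j\ge1}j\beta_j$. Substituting $F_i=\sO_S-\mathcal I_i^\vee$ in \eqref{eq_Tvir}, the fixed part of $T^{\vir}$ is
\[
\sum_{i\ge0}\big(R\Hom(\mathcal I_{i+1},\mathcal I_i)-R\Hom(\mathcal I_i,\mathcal I_i)\big),
\]
with $\sO^{\oplus p_g}$ added in the reduced case.

The space of chains is a fibre product, over the smooth varieties $S^{[n_i]}$, of the two-step schemes $\{I_{Z_j}(-D_j)\subset I_{Z_{j-1}}\}$. The class above is the one induced by their standard obstruction theories. Let $S_{\beta_j}$ be the Hilbert scheme of divisors of class $\beta_j$, and put
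\[
\mathsf{CO}_j=R\Gamma(\sO(D_j))-R\Hom(I_{Z_j},I_{Z_{j-1}}(D_j)).
\]
The comparison theorem of \cite{GT2} says that the two-step virtual class pushes forward to
\[
c_{n_j+n_{j-1}}(\mathsf{CO}_j)\cap[S^{[n_j]}\times S^{[n_{j-1}]}]\times[S_{\beta_j}]^{\vir}.
\]
If $\beta_j$ is horizontal, then $H^2(L)=0$ for all $L$ of class $\beta_j$. In this case the step has a reduced obstruction theory with $p_g$ fewer obstructions, and the same formula holds for the reduced classes.

A virtual class depends only on the $K$-class of the obstruction theory \cite{Si}. So if two steps are horizontal, the reduced fixed class comes from a theory with a trivial summand in its obstruction sheaf, and it vanishes. If only $\beta_\ell$ is horizontal, the reduced fixed class pushes forward to
\begin{equation}\label{eq_fixed}
\prod_jc_{n_j+n_{j-1}}(\mathsf{CO}_j)\cap\prod_i[S^{[n_i]}]\times[S_{\beta_\ell}]^{\red}\times\prod_{j\ne\ell}[S_{\beta_j}]^{\vir}.
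\end{equation}
We call $\ell$ the \emph{thickness}. For $\sP^v$ the same formula holds with no reduced factor.

For vertical $\beta_j$, the class $[S_{\beta_j}]^{\vir}$ has dimension $\beta_j^2/2$. So it vanishes unless $\beta_j=k_jf$. In that case $S_{\beta_j}=C^{(k_j)}$, and the obstruction bundle is dual to the tautological bundle of $A$. Hence
\begin{equation}\label{eq_SW}
\deg[S_{kf}]^{\vir}=(-1)^k\binom{\kappa}{k}.
\end{equation}

\subsection{Universal series}

Let $\lambda\in\NS(S)$, with $d=\lambda\cdot f>0$ and $\delta=\lambda^2$. Take the part of $\sP^h$ of thickness $\ell$ with $\beta_\ell\in\lambda+\zz f$, and give the class $\ell\lambda+jf$ the weight $Q^j$. Divide by $\sP^v$, where $jf$ has weight $Q^j$. Define $W_{\ell,d,\delta}\in\qq(\!(y)\!)(\!(Q)\!)$ to be the coefficient of $[\Pic^0(C)]$ in the quotient, divided by $-(\ell d)^{2g}t^g$.

We write $W\equiv W'$ if every $Q$-coefficient of $W-W'$ is a Laurent polynomial in $y$.

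\begin{prop}\label{prop_univ}
The series $W_{\ell,d,\delta}$ depends only on $\ell,d,\delta$ and the type $(\chi,g)$. Let $\beta\in\NS(S)$ and $m=\beta\cdot f>0$. For each $\ell$ which divides $\beta$ in $H^2(S,\zz)/\zz f$, write $\beta=\ell\lambda_\ell+j_\ell f$. Then
\begin{equation}\label{eq_main}
\sum_{j\in\zz}\sum_{n>0}nN(\beta+jf,n)\,y^nQ^j\equiv\sum_\ell Q^{-j_\ell}\,W_{\ell,\,m/\ell,\,\lambda_\ell^2}.
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{eq_main} follows from Proposition \ref{prop_Toda} and \eqref{eq_fixed}. For the first claim, pair a fixed locus contribution with a product of classes in $H^1(\Pic^0(C))=H^1(C)$. By Grothendieck-Riemann-Roch their pullbacks are tautological classes, and so is the Euler class of the virtual normal bundle.

Integrate over the vertical factors by \eqref{eq_SW}. The scheme $S_{\beta_\ell}$ is the virtual projective bundle of $R\Gamma(\mathcal L)$ over $\Pic^{\beta_\ell}(S)$, where $\mathcal L$ is a Poincar\'e bundle. So powers of its hyperplane class push forward to Chern classes of $-R\Gamma(\mathcal L)$. Then apply the recursion of \cite{EGL} to each $S^{[n_i]}$.

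The result is a universal sum of integrals over spaces $S^k\times\Pic^{\beta_\ell}(S)$. The integrands are polynomials in diagonals, $K_S=\kappa f$, $c_2(S)$, $f$, classes from $H^1(C)$, and
\[
c_1(\mathcal L)=\beta_\ell+\sum_i\gamma_i\otimes\gamma_i^\vee,
\]
where the $\gamma_i$ form a basis of $H^1(C)$. These integrals are determined by $\chi$, $\beta_\ell^2$, $\beta_\ell\cdot f$ and the symplectic form on $H^1(C)$. The same argument applies to $\sP^v$.
\end{proof}

\section{Calculation of the invariants}\label{sec_calc}

In this section we prove the following rank zero statement, and deduce Theorem \ref{thm_formula}.

\begin{thm}\label{thm_rank0}
Let $S$ be admissible with $\kappa>0$, and let $\beta\in\NS(S)$ with $m=\beta\cdot f>0$. Then $N(\beta,n)=0$ unless $\beta=m\lambda$ for some $\lambda\in\NS(S)$. In that case
\[
N(m\lambda,n)=m^{2g-3}R_m(n)\,e\big(S^{[(\lambda^2+\chi)/2]}\big).
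\]
\end{thm}

\subsection{The terms of smaller thickness}

\begin{lem}\label{lem_Jac}
Let $\gamma=\sum m_i\Gamma_i$ be a cycle on $X$ of horizontal class $\beta$. If the genera of the $\Gamma_i$ add up to more than $g$, then $\bar J(\beta,n)(\gamma)=0$.
\end{lem}

\begin{proof}
The value is the Euler integral of a constructible function on the coarse moduli space of semistable sheaves with cycle $\gamma$ and fixed $\det R\pi_*F$. Let $\widetilde\Gamma_i$ be the normalizations. Tensoring with a line bundle $M$ of multidegree zero changes $\det R\pi_*F$ by $\bigotimes\mathrm{Nm}(M|_{\widetilde\Gamma_i})^{m_i}$, where the product runs over the horizontal components. This is a homomorphism $\prod\Pic^0(\widetilde\Gamma_i)\to\Pic^0(C)$, and by hypothesis its kernel has positive dimension.

For a large prime $p$, choose a point of order $p$ in the kernel. Lift it to a line bundle $M$ of order $p$ on the formal completion along $\bigcup\Gamma_i$. Tensoring with $M$ preserves stability, Behrend functions and $\epsilon$, hence the constructible function. Suppose $F\otimes M\cong F$ for a polystable $F$. Taking determinants on $\widetilde\Gamma_i$ modulo torsion shows that $M|_{\widetilde\Gamma_i}$ has order at most $m_i$ for every $i$, a contradiction. So $\zz/p$ acts freely. After clearing one fixed denominator, the Euler integral is divisible by all large primes, and therefore it vanishes.
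\end{proof}

\begin{lem}\label{lem_J}
Let $\chi,g\ge0$, with $\kappa>0$ and $\chi+g\ge2$. There is an admissible surface $S_0$ of type $(\chi,g)$, with a section $\sigma$ and irreducible fibres, with the following properties.
\begin{enumerate}
\item If $g\le1$ or $\chi=0$, then $\sigma$ is the only horizontal curve of genus $g$.
\item The critical values lie in $6\chi$ disjoint discs, and the monodromy around each disc has order six.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the surface $\eta^2=\xi^3+a$, where $\deg L=\chi$ and $a\in H^0(L^6)$ has simple zeros. For $\chi=0$, take $L$ of order exactly six. The monodromy then has no coinvariants on $\zz^2$, so $H_1(S_0,\zz)=H_1(C,\zz)$ also in this case. These surfaces are admissible and satisfy (2).

Let $\widetilde C\to C$ be the cover $u^6=a$, and let $E_0$ be the elliptic curve $\eta^2=\xi^3+1$. A nonzero section is the same as a nonconstant $\mu_6$-equivariant map $\psi:\widetilde C\to E_0$.

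\emph{Case $\chi=0$.} Here $g\ge2$, so a horizontal curve of genus $g$ is a section. A map $\psi$ gives a cover $C\to E_0/\mu_6=\pp^1$ whose ramification indices over three points are divisible by $2$, $3$ and $6$. By Riemann-Hurwitz it has at most $2g-2$ other branch points. Since $2g-2<3g-3$, a very general $C$ has no such cover.

\emph{Case $g=1$.} A horizontal curve of genus one is a section over an \'etale cover $C'\to C$. Suppose that a nonzero one exists for very general positions of the zeros of $a$. By countability, for some fixed $C'$ the map $\psi:\widetilde C\times_CC'\to E_0$ then varies holomorphically with these zeros.

Differentiate $\psi$, in a flat coordinate on $E_0$, with respect to one zero $p$. In a local coordinate $z$, near any zero $p_i$ the map $\psi$ is $(z-p_i)^{1/6}$ times a holomorphic function. So the derivative divided by $u$ is a section of the pullback of $L^{-1}(p)$ to $C'$. The bundle $L^{-1}(p)$ has negative degree, or has degree zero and infinite order. Hence the derivative vanishes. So $\psi$, as a multivalued map on $C'$, does not depend on $p$, and is unbranched over $p$. It therefore takes values in $E_0^{\mu_6}=\{0\}$, a contradiction.

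\emph{Case $g=0$.} Here $p_g\ge2$. Take for $S_0$ a very general Weierstrass surface close to $\eta^2=\xi^3+a$. It still satisfies (2). By Ulmer's theorem \cite{Ul}, a very general elliptic surface over $\pp^1$ with a section and $p_g\geq 2$ contains no rational curves except the section and the components of singular fibres.
\end{proof}

\begin{lem}\label{lem_test}
Let $(\chi,g)$ be as in Lemma \ref{lem_J}, let $d\ge2$, and let $\delta\equiv d\chi\bmod2$. There is an admissible surface $S_1$ of type $(\chi,g)$ with no horizontal curve of genus $g$, and a class $\lambda\in\NS(S_1)$ which is primitive modulo $f$ and has $\lambda\cdot f=d$ and $\lambda^2=\delta$.
\end{lem}

\begin{proof}
Take $S_0$ from Lemma \ref{lem_J} and write $\Lambda=U\oplus\Lambda'$, with isotropic basis $e_1,e_2$ of $U$. For every $x\in\Lambda'$ there is a unique vector $e_1+ke_2+x$ of square $\delta+d^2\chi$, and it is primitive. These vectors generate $\Lambda$: their second differences give the vectors $(x\cdot x')e_2$, hence $e_2$, and then we obtain $\Lambda'$ and $e_1$. Since $p_g>0$, one of them, say $\rho$, lies outside $\NS(S_0)+dH^2(S_0,\zz)$. Put $\lambda=d\sigma+\rho$.

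We use the Tate-Shafarevich twists of $S_0$ \cite[Chapter I]{FM}. A class $\upsilon\in H^2(\sO_{S_0})$ defines a twist, obtained by regluing with fibre translations, which is diffeomorphic to $S_0$. It has a section if and only if $\upsilon$ lies in the image of $H^2(S_0,\zz)$. Its holomorphic two-forms have the classes $\omega+\langle\omega,\upsilon\rangle f$, for $\omega\in H^0(K_{S_0})$.

Let $S_1$ be the twist with $\upsilon=-\rho^{0,2}/d$. Then $\lambda$ has type $(1,1)$ on $S_1$. Since $\lambda\cdot f>0$, the surface $S_1$ is projective. By the choice of $\rho$ it has no section. For $g\ge2$ this finishes the proof.

Let $g\le1$, and let $D\subset S_1$ be a horizontal curve of genus $g$ and of degree $k$ over $C$. Choose a line bundle $M$ of class $\lambda$. On smooth fibres, $x\mapsto\sO(dx)\otimes M^{-1}$ defines a map to $S_0$. By Lemma \ref{lem_J}(1) it sends $D$ to $\sigma$. So $D$ is a monodromy orbit in a torsor under the $d$-torsion of $S_0$.

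Around each of the $6\chi$ discs, the monodromy on this torsor is affine, with linear part $\omega_6\in\SL_2(\zz)$ of order six. Since $1-\omega_6$ is invertible, it has exactly one fixed point. So each disc contributes at least $(k-1)/2$ to the ramification of $D$, and
\[
2g-2\ge k(2g-2)+3\chi(k-1).
\]
As $\chi\geq1$, this forces $k=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop_vanish}
If $\kappa>0$ and $d\ge2$, then $W_{\ell,d,\delta}\equiv0$.
\end{prop}

\begin{proof}
We use induction on $\ell$. Apply \eqref{eq_main} to $\beta=\ell\lambda$ on the surface $S_1$ of Lemma \ref{lem_test}. Every horizontal curve in $\Tot(K_{S_1})$ has genus greater than $g$. So the left side is zero by Lemma \ref{lem_Jac}. Since $\lambda$ is primitive modulo $f$, the right side has one term for each divisor $\ell'$ of $\ell$. The terms with $\ell'<\ell$ are $\equiv0$ by induction, and the remaining term is $W_{\ell,d,\delta}$.
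\end{proof}

\subsection{The term of thickness $m$}

It remains to study $W_m(\chi,g):=W_{m,1,-\chi}$. By universality we may compute it on a surface with a section $\sigma$, taking $\lambda=\sigma$. Then $S_{\sigma+af}=C^{(a)}$ is smooth of the reduced virtual dimension, and it is empty for $a<0$.

Replace $[S_{\sigma+af}]^{\red}$ by $[C^{(a)}]$ in \eqref{eq_fixed}, and replace $p_g$ by $\chi+g-1$. The integrals then make sense for every relatively minimal elliptic surface with a section, possibly disconnected. We use this to define $W_m(\chi,g)$ also for non-admissible types.

\begin{lem}\label{lem_mult}
There are series $W^0,\sA,\sD\in\qq(\!(y)\!)[\![Q]\!]$, depending only on $m$, with
\[
W_m(\chi,g)=W^0\,\sA^\chi\,\sD^g .
\]
\end{lem}

\begin{proof}
Set $t=1$, and give each of $a$, $k_j$, $n_i$ its own formal variable. The term in which all of them vanish is a product of nonzero weights, with exponents linear in $(\chi,g-1)$. Divide by this term.

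Pull the other integrals back to powers of $C$, pair with classes $\gamma_1,\dots,\gamma_{2j}\in H^1(C)$, and apply \cite{EGL}. We get a universal sum of integrals over products of copies of $S$ and $C$. The integrands are monomials in diagonals, graphs of $\pi$, $\sigma$, $c_1(A)$, Chern classes of $S$ and $C$, and the $\gamma_i$. Each integral is a product of factors which are either linear in $(\chi,g-1)$ or of the form $\int_C\gamma_i\gamma_{i'}$. By antisymmetry in the $\gamma_i$, the series is therefore
\[
\sum_ja_j(\chi,g-1)\,[C]^j/j!,
\]
where the coefficients of the $a_j$ are universal polynomials. This also holds for disconnected surfaces, with $g-1=-\chi(\sO_C)$.

The series is multiplicative under disjoint union. For the factors $c_{n_j+n_{j-1}}(\mathsf{CO}_j)$ this uses that the Chern classes of $\mathsf{CO}_j$ vanish above its rank \cite{GT1}. Hence $a_{i+j}(x+x')=a_i(x)a_j(x')$ on a Zariski dense set of pairs $x,x'$, and so identically. It follows that the series is $a_0\exp(a'[C])$, where $a_0$ is exponential in $(\chi,g-1)$ and $a'$ is universal.

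The same holds for $\sP^v$, and so for the quotient. Take the coefficient of $[\Pic^0(C)]=[C]^g/g!$.
\end{proof}

The next calculation is the one behind the K3 multiple cover formula; compare \cite{TT2,Th}.

\begin{lem}\label{lem_K3}
The series $W_m(0,1)$ and $W_m(2,0)$ involve only powers of $y^m$. Moreover
\[
W_m(2,0)(y,Q)=\tfrac1m\,W_1(2,0)(y^m,Q^m).
\]
\end{lem}

\begin{proof}
Use a product of two elliptic curves, and a K3 surface. Here $\kappa=0$, so all $k_j=0$ by \eqref{eq_SW}. For $K_S=0$ and $D_j=0$, the formula of Carlsson-Okounkov \cite{CO} says that $c_{n_j+n_{j-1}}(\mathsf{CO}_j)$ is the diagonal if $n_j=n_{j-1}$, and zero otherwise. So $\sP^v=1$, and only the pairs $F=\bigoplus_{i<m}F_0\Tt^{-i}$ contribute. They have $\chi(F)=m\chi(F_0)$, which proves the first claim.

Let $\VV_0$ be the class $\VV$ of $F_0$. On a K3 surface $R\Hom(F_0,F_0)$ is self-dual of even rank, so \eqref{eq_Tvir} becomes
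\[
T^{\vir}=\VV_0-\Tt^m\VV_0^\vee+\sum_{i=1}^{m-1}\big(\Tt^{-i}\VV_0-\Tt^i\VV_0^\vee\big).
\]
The first two terms give the integral for $m=1$, with $t$ replaced by $mt$. That integral is independent of $t$. The sum contributes $(-1)^{(m-1)\chi(F_0)}$, which turns $(-y)^{m\chi(F_0)}$ into $(-y^m)^{\chi(F_0)}$. The reduction adds $1-\Tt$ rather than $1-\Tt^m$, and this gives the factor $1/m$.
\end{proof}

A calculation similar to the following one appears in \cite{KT}.

\begin{lem}\label{lem_Q0}
We have
\[
W_m(\chi,g)|_{Q=0}=\frac{m^{1-\chi}\,y^m}{(1-y^m)^2}\,\Pi(y)^\kappa,\qquad
\Pi(y)=\prod_{l=1}^{m-1}\Big(1-\frac{(m-l)y^l+ly^{l-m}}m\Big).
\]
\end{lem}

\begin{proof}
The fixed pairs are $F=\bigoplus_{i<m}A^{-i}(Z_i)\Tt^{-i}$ on $\sigma\cong C$, for effective divisors $Z_0\le\dots\le Z_{m-1}$. Put $z=\deg Z_0$ and $b_l=\deg(Z_l-Z_{l-1})$. The fixed locus is $C^{(z)}\times\prod_lC^{(b_l)}$. On these factors, let $x$ and $x_l$ be the classes of divisors containing a fixed point $p\in C$.

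Since $\sigma^2=-\chi$, the reduced class $\VV$ has the same Chern character as
\[
R\Gamma(F)-\chi\cdot\End(F|_p)+(\chi+g-1).
\]
So the fixed part of $T^{\vir}$ is $T_{C^{(z)}}+\chi\sum_l(\sO(x_l)-1)$. By Macdonald's formulas \cite{Ma}, the factor $C^{(b_l)}$ contributes a zero-cycle of degree
\[
\int_{C^{(b_l)}}c(T_{C^{(b_l)}})(1+x_l)^{-\chi}=(-1)^{b_l}\binom\kappa{b_l}.
\]
We may thus set $x_l=0$ in the moving part. The last two terms of $\VV$ then contribute
\[
t^{\chi+g-1}\left(\frac{\prod_{i\ne j}(j-i)t}{\prod_{j-i\ne-1}(j-i+1)t}\right)^{\chi}=t^{g-1}\Big(\frac{(-1)^{m-1}}m\Big)^{\chi},
\]
where $0\le i,j<m$.

To extract the coefficient of $[\Pic^0(C)]$ we insert the point class. It pulls back to $m^{2g}$ times the class of a fibre of the Abel-Jacobi map of $C^{(z)}$. This kills the theta class, and integration extracts the coefficient of $x^{z-g}$.

Let $r_i=\chi(A^{-i}(Z_i))$. Then $r_0=z+1-g$ and $r_{l-1}-r_l=\kappa-b_l$, and $n=\sum r_i=mr_0-\sum_l(m-l)(\kappa-b_l)$. Including the sign $(-1)^n$, the term $R\Gamma(F)$ contributes
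\[
\Res_{x=0}\prod_{i=0}^{m-1}\Big(\frac{x-(i+1)t}{x-it}\Big)^{r_i}dx
=\Res_{w=0}\,w^{-r_0}\prod_{l=1}^{m-1}\Big(\frac{(m-l)w+l}m\Big)^{\kappa-b_l}\frac{-mt\,dw}{(1-w)^2},
\]
where $w=x/(x-mt)$. Multiply by $y^n$. The sum over $r_0$ sets $w=y^m$ and gives a factor $y^m$. The sums over the $b_l$ give $((-1)^{m-1}\Pi)^\kappa$. The signs cancel because $\kappa\equiv\chi\bmod2$. Finally divide by $-m^{2g}t^g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_rank0}}

By \eqref{eq_main} and Proposition \ref{prop_vanish}, only the term $\ell=m$ matters. The left side of \eqref{eq_main} determines $N(\beta,n)$ for $n\gg0$, and so for all $n$ by periodicity. Hence $N(\beta,n)=0$ unless $m$ divides $\beta$ modulo $f$. In the remaining case, write $\beta=m\lambda+jf$ with $\lambda^2=-\chi$. Then
\[
\sum_j\sum_{n>0}nN(m\lambda+jf,n)\,y^nQ^j\equiv W_m(\chi,g).
\]
Let $\zeta^m=1$ and $u=1-y/\zeta$. By periodicity in $n$, the coefficients of $W_m(\chi,g)$ are rational functions with at most double poles at $\zeta$. Moreover
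\begin{equation}\label{eq_Fourier}
\sum_jN(m\lambda+jf,n)Q^j=\sum_{\zeta^m=1}\zeta^{-n}\rho_\zeta(\chi,g),\qquad
\rho_\zeta(\chi,g)=\big(u^2W_m(\chi,g)\big)\big|_{u=0}.
\end{equation}
This holds for every type in Lemma \ref{lem_J}.

The ring $\mathcal R=\cc[y]_{(u)}[\![Q]\!]$ is a regular local ring. For those types, $u^2W_m(\chi,g)\sA^k$ and $u^2W_m(\chi,g)\sD^k$ lie in $\mathcal R$ for all $k\ge0$, by Lemma \ref{lem_mult}. Since $\mathcal R$ is noetherian and normal, $\sA,\sD\in\mathcal R$. So for all types, $W_m(\chi,g)$ lies in the fraction field of $\mathcal R$. Let $\ord_\zeta$ be the valuation of this field at the prime $u$.

By Lemma \ref{lem_Q0}, the constant terms of $\sA$ and $\sD$ are $\Pi/m$ and $\Pi^2$. The value $\Pi(\zeta)=\prod_{l=1}^{m-1}(1-\zeta^l)$ is $m$ if $\zeta$ is primitive, and zero otherwise.

Now take the surface $S_0$ of type $(0,g)$ with $g\ge2$. All its fibres are smooth. By Lemma \ref{lem_J}(1), every cycle of class $m\sigma+jf$ with $j>0$ satisfies the hypothesis of Lemma \ref{lem_Jac}. So $\rho_\zeta(0,g)$ equals its constant term:
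\begin{equation}\label{eq_chi0}
\rho_\zeta(0,g)=\begin{cases}m^{2g-3}&\text{if }\zeta\text{ is primitive},\\0&\text{otherwise,}\end{cases}
\qquad g\ge2.
\end{equation}

\emph{Primitive $\zeta$.} Here $\sA$, $\sD$ and $u^2W^0$ are units of $\mathcal R$. So $\ord_\zeta W_m(\chi,g)=-2$ for all types, and \eqref{eq_chi0} gives
\[
\rho_\zeta(\chi,g)=m^{2g-3}\sA(\zeta,Q)^\chi .
\]
On a K3 surface, a rank one class with $\chi(v,v)=2-2a$ has $N(v)=e(S^{[a]})$. By Proposition \ref{prop_FM}, by \eqref{eq_main} for $m=1$, and by G\"ottsche's formula \cite{Go},
\[
\big((1-y)^2W_1(2,0)\big)\big|_{y=1}=\prod_{k\ge1}(1-Q^k)^{-24}.
\]
Lemma \ref{lem_K3} now gives $\rho_\zeta(2,0)=m^{-3}\prod_k(1-Q^{mk})^{-24}$. Since $\sA(\zeta,0)=1$, we conclude that
\[
\rho_\zeta(\chi,g)=m^{2g-3}\prod_{k\ge1}(1-Q^{mk})^{-12\chi}=m^{2g-3}\sum_{a\ge0}e(S^{[a]})Q^{ma}.
\]

\emph{Non-primitive $\zeta$.} By Lemma \ref{lem_K3}, each of $W_m(0,1)$ and $W_m(2,0)$ has the same order at all $m$-th roots of unity. By the previous case this order is $-2$. Their ratio is $\sA^2/\sD$, so $\ord_\zeta\sD=2\ord_\zeta\sA$. By \eqref{eq_chi0}, the series $W_m(0,2)=W_m(0,1)\sD$ has order greater than $-2$. Hence $\ord_\zeta\sA>0$, and for $\kappa>0$ we get
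\[
\ord_\zeta W_m(\chi,g)=-2+\kappa\ord_\zeta\sA>-2 .
\]
So $\rho_\zeta(\chi,g)=0$. Substituting both cases in \eqref{eq_Fourier} proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm_formula}}

By Propositions \ref{prop_VW} and \ref{prop_FM}, we have $\VW(v)=r^{2g}N(\beta,n')$ on $S'$, where $n'=\chi(\Phi(v))$. Also $\beta^2=-\chi(v,v)$.

The condition $c_1(v)\in mH^2(S,\zz)+\zz f$ says that $v\in mK(S)+K(S)\sO_f$. It is preserved by $\Phi$, so it is equivalent to $\beta=m\lambda+jf$ for some $\lambda$ and $j$. If it holds, then $n=(\chi+\lambda^2)/2+j/m$, and this is an integer exactly when $m$ divides $\beta$. In that case $\dv(v)=\gcd(m,n')$, so $R_m(n')=R_m(\dv(v))$. Now apply Theorem \ref{thm_rank0}. \qed

\section{Proof of the S-duality formula}\label{sec_S}

\subsection{The partition functions}

Let $r=ms$. Suppose that $v$ has $\gcd(r,c_1(v)\cdot f)=m$ and $v=mv_0+\varphi$, with $\varphi\in K(S)\sO_f\cong\zz^2$. Then $v_0\sO_f$ is primitive, $\chi(v_0,v_0)\equiv\chi\bmod2$, and
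\[
\chi(v,v)=m^2\chi(v_0,v_0)+2m\chi(v_0,\varphi).
\]
So the number $n$ of Theorem \ref{thm_formula} is an integer exactly when $m$ divides $\chi(v_0,\varphi)$. This means that $\varphi$ is a multiple of $v_0\sO_f$ modulo $m$. Hence the classes which contribute to $Z_w$ are uniquely of the form
\[
v=v_0\,(m+k\sO_f),\qquad 0\le k<m,
\]
where $v_0$ has rank $s$ and $c_0=c_1(v_0)$ satisfies $\gcd(s,c_0\cdot f)=1$.

For such a class, $R_m(\dv(v))=R_m(k)$ and $\chi-\chi(v,v)\equiv(m-1)\chi\bmod2$. The exponent of $q$ is $\frac ms(n-\frac\chi2)$. For fixed $c_0$, the integer $n$ runs through the solutions of
\[
2n+(s-1)c_0^2+(s^2-1)\chi\equiv0\bmod2s .
\]
Since $G=\eta^{-12\chi}=\sum_ne(S^{[n]})q^{n-\chi/2}$, we obtain
\begin{equation}\label{eq_Z}
Z_w=\sum_{\substack{ms=r\\0\le j<s}}(-1)^{(m-1+js)\chi}\,\frac{m^{2g-3}}s\,G\Big(\frac{m\tau+j}s\Big)
\sum_{c_0,k}R_m(k)\,\ee\Big(\frac{j(s-1)c_0^2}{2s}\Big).
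\end{equation}
The inner sum is over $c_0\in H^2(S,\zz)/s$ and $k\in\zz/m$ with $\gcd(s,c_0\cdot f)=1$ and $w=mc_0+skf$. In particular $Z_w$ is holomorphic, and independent of the lift of $w$.

\subsection{A partial Fourier transform}

Put $h=b_2(S)/2=6\chi+2g-1$. Choose $\sigma\in H^2(S,\zz)$ with $\sigma\cdot f=1$ and $\sigma^2=\chi$. The lattice \eqref{eq_lattice} is a sum of hyperbolic planes over every ring of $p$-adic integers. So $H^2(S,\mu_r)$ has coordinates $(x,y)\in(\zz/r)^h\times(\zz/r)^h$, where $x_1$ and $y_1$ are the coefficients of $\sigma$ and $f$, such that for integer lifts
\[
w^2\equiv\chi x_1^2+2x\cdot y\bmod2r,\qquad w\cdot f=x_1 .
\]
Write $\bar y=y-\frac12(r-1)\chi x_1(1,0,\dots,0)$. The pairing of $(x,y)$ with $(x^*,y^*)$ is then $x\cdot\bar y^*+x^*\cdot\bar y$ modulo $r$.

For a function $F$ on $H^2(S,\mu_r)$ and $x,x'\in\zz^h$, define
\[
\widetilde F(x,x')=\sum_{y\in(\zz/r)^h}F(x,y)\,\ee(x'\cdot\bar y/r),\qquad
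\widehat F(w)=r^{-h}\sum_u\ee(u\cdot w/r)F(u).
\]
The map $F\mapsto\widetilde F$ is injective. In the transform of $\widehat F$, the sum over $y$ forces $x^*\equiv-x'$ for $u=(x^*,y^*)$. Therefore
\begin{equation}\label{eq_FT}
\widetilde{\widehat F}(x,x')=\widetilde F(-x',x).
\end{equation}

\subsection{Proof of Theorem \ref{thm_S}}

For an integer matrix $M=(M_{ij})$ of positive determinant, put $(G|M)(\tau)=(M_{21}\tau+M_{22})^{6\chi}G(M\tau)$. Let $\psi$ be the sign character of $\mathrm{GL}_2(\zz/2)\cong S_3$. Then $G|\gamma=\psi(\gamma)^\chi G$ for $\gamma\in\SL_2(\zz)$.

We transform the term of \eqref{eq_Z} indexed by $M=\left(\begin{smallmatrix}m&j\\0&s\end{smallmatrix}\right)$. It vanishes unless $x=mx_0$ with $x_0\in\zz^h$, and then we can write $c_0=(x_0,y_0)$. The sum over $y_0$ gives $s^h$ if $x'\equiv jx_0\bmod s$, and zero otherwise. These two conditions say that every pair $(x_i,x_i')$ lies in the row lattice of $M$. Write
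\[
(x_1,x_1')=pM,\qquad p=(a,l)\in\zz^2 .
\]
The sum over $k$ gives $m$ if $\gcd(x_1',m)=1$, and zero otherwise. Together with $\gcd(a,s)=1$, this condition is equivalent to $\gcd(x_1,x_1',r)=1$. The remaining phase is
\[
\ee\Big(\frac{\chi\,[\,j(s-1)a^2-(r-1)ax_1'\,]}{2s}\Big)=(-1)^{\chi[(m-1)ja+(r-1)al]} .
\]
Also $m^{2g-2}s^{h-1}=r^{2g-2}s^{6\chi}$. So $\widetilde Z(x,x')=0$ unless $\gcd(x_1,x_1',r)=1$, and in that case
\begin{equation}\label{eq_Ztilde}
\widetilde Z(x,x')=r^{2g-2}\sum_M\epsilon(M,p)^\chi\,G|M,\qquad
\epsilon(M,p)=(-1)^{m-1+js+(m-1)ja+(r-1)al}.
\end{equation}
The sum is over those $M$ whose row lattice contains all $(x_i,x_i')$.

The sign has an invariant description. If $r$ is odd, then $\epsilon(M,p)=(-1)^j=\psi(M)$. If $r$ is even, then $M$ has rank one modulo $2$, because $pM\not\equiv0$. Let $p_M$ span its left kernel modulo $2$. Then $\epsilon(M,p)$ is the value of $\psi$ on the matrix with rows $p$ and $p_M$. There are two cases to check.
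\begin{itemize}
\item If $s$ is even, then $a$ is odd, one of $m,j$ is odd, and $p_M=(0,1)$. Both signs equal $(-1)^l$.
\item If $s$ is odd, then $m$ is even, $ja+l$ is odd, and $p_M=(1,j)$. Both signs equal $(-1)^{1+j+a}$.
\end{itemize}
This description defines $\epsilon(M,p)$ for all integer matrices $M$ of determinant $r$. For $\gamma\in\SL_2(\zz)$ it gives
\[
\epsilon(\gamma M,p\gamma^{-1})=\psi(\gamma)\,\epsilon(M,p),\qquad
\epsilon(M\gamma,p)=\psi(\gamma)^r\,\epsilon(M,p).
\]
By the first identity, each term of \eqref{eq_Ztilde} depends only on the coset $\SL_2(\zz)M$, and our upper triangular matrices represent these cosets. By the second identity,
\[
\widetilde Z(x,x')\big|\gamma=\psi(\gamma)^{r\chi}\,\widetilde Z\big((x,x')\gamma\big).
\]
Take $\gamma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and use \eqref{eq_FT}. We get
\[
\tau^{6\chi}Z_w(-1/\tau)=(-1)^{r\chi}\,\widehat Z_w(\tau).
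\]
Since $e(S)=12\chi$ and $i^{6\chi}=(-1)^\chi$, this is the stated formula. Conjecture \ref{con_S} follows from $b_1-1-b_2/2=-e(S)/2$. \qed

\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su, Shadows of characteristic cycles, Verma modules, and positivity of Chern-Schwartz-MacPherson classes of Schubert cells, arXiv:1709.08697.

\bibitem[AKL]{AKL} N. Arbesfeld, M. Kool and T. Laarakker, Vafa-Witten invariants from wall-crossing for framed sheaves, arXiv:2602.07898.

\bibitem[Be]{Be} K. Behrend, Donaldson-Thomas type invariants via microlocal geometry, \emph{Ann. of Math.} 170 (2009).

\bibitem[Br1]{Br1} T. Bridgeland, Fourier-Mukai transforms for elliptic surfaces, \emph{J. Reine Angew. Math.} 498 (1998).

\bibitem[Br2]{Br2} T. Bridgeland, Hall algebras and curve-counting invariants, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem[Bu]{Bu} C. Bu, A motivic integral identity for $(-1)$-shifted symplectic stacks, arXiv:2405.10092.

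\bibitem[Ca]{Ca} A. C\u{a}ld\u{a}raru, Derived categories of twisted sheaves on Calabi-Yau manifolds, thesis, Cornell University, 2000.

\bibitem[CO]{CO} E. Carlsson and A. Okounkov, Exts and vertex operators, \emph{Duke Math. J.} 161 (2012).

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, On the cobordism class of the Hilbert scheme of a surface, \emph{J. Algebraic Geom.} 10 (2001).

\bibitem[FM]{FM} R. Friedman and J. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[GT1]{GT1} A. Gholampour and R. P. Thomas, Degeneracy loci, virtual cycles and nested Hilbert schemes I, \emph{Tunisian J. Math.} 2 (2020).

\bibitem[GT2]{GT2} A. Gholampour and R. P. Thomas, Degeneracy loci, virtual cycles and nested Hilbert schemes II, arXiv:1902.04128.

\bibitem[Go]{Go} L. G\"ottsche, The Betti numbers of the Hilbert scheme of points on a smooth projective surface, \emph{Math. Ann.} 286 (1990).

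\bibitem[GKL]{GKL} L. G\"ottsche, M. Kool and T. Laarakker, $\SU(r)$ Vafa-Witten invariants, Ramanujan's continued fractions, and cosmic strings, arXiv:2108.13413.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[HS]{HS} D. Huybrechts and P. Stellari, Equivalences of twisted K3 surfaces, \emph{Math. Ann.} 332 (2005).

\bibitem[J]{J} Y. Jiang, Counting twisted sheaves and S-duality, \emph{Adv. Math.} 400 (2022), arXiv:1909.04241.

\bibitem[JK]{JK} Y. Jiang and M. Kool, Twisted sheaves and $\SU(r)/\zz_r$ Vafa-Witten theory, \emph{Math. Ann.} 382 (2022).

\bibitem[JT]{JT} Y. Jiang and H.-H. Tseng, A proof of all ranks S-duality conjecture for K3 surfaces, arXiv:2003.09562.

\bibitem[Jo]{Jo} D. Joyce, Configurations in abelian categories IV: invariants and changing stability conditions, \emph{Adv. Math.} 217 (2008).

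\bibitem[JS]{JS} D. Joyce and Y. Song, A theory of generalized Donaldson-Thomas invariants, \emph{Mem. Amer. Math. Soc.} 217 (2012).

\bibitem[KT]{KT} M. Kool and R. P. Thomas, Stable pairs with descendents on local surfaces I: the vertical component, \emph{Pure Appl. Math. Q.} 13 (2017).

\bibitem[La]{La} T. Laarakker, Vertical Vafa-Witten invariants, arXiv:1906.01264.

\bibitem[LL]{LL} J. Labastida and C. Lozano, The Vafa-Witten theory for gauge group $\SU(N)$, \emph{Adv. Theor. Math. Phys.} 3 (1999).

\bibitem[Ma]{Ma} I. G. Macdonald, Symmetric products of an algebraic curve, \emph{Topology} 1 (1962).

\bibitem[MT]{MT} D. Maulik and R. P. Thomas, Sheaf counting on local K3 surfaces, \emph{Pure Appl. Math. Q.} 14 (2018).

\bibitem[Ne]{Ne} D. Nesterov, Enumerative mirror symmetry for moduli spaces of Higgs bundles and S-duality, arXiv:2302.08379.

\bibitem[Ob]{Ob} G. Oberdieck, Curve counting on the Enriques surface and the Klemm-Mari\~no formula, arXiv:2305.11115.

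\bibitem[Oh]{Oh} T. Ohmoto, Equivariant Chern classes of singular algebraic varieties with group actions, \emph{Math. Proc. Cambridge Philos. Soc.} 140 (2006).

\bibitem[Si]{Si} B. Siebert, Virtual fundamental classes, global normal cones and Fulton's canonical classes, in \emph{Frobenius manifolds}, Vieweg, 2004.

\bibitem[TT1]{TT1} Y. Tanaka and R. P. Thomas, Vafa-Witten invariants for projective surfaces I: stable case, \emph{J. Algebraic Geom.} 29 (2020).

\bibitem[TT2]{TT2} Y. Tanaka and R. P. Thomas, Vafa-Witten invariants for projective surfaces II: semistable case, arXiv:1702.08488.

\bibitem[Th]{Th} R. P. Thomas, Refined sheaf counting on local K3 surfaces, arXiv:2403.12741.

\bibitem[To1]{To1} Y. Toda, Stability conditions and curve counting invariants on Calabi-Yau 3-folds, \emph{Kyoto J. Math.} 52 (2012).

\bibitem[To2]{To2} Y. Toda, Multiple cover formula of generalized DT invariants II: Jacobian localizations, arXiv:1108.4993.

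\bibitem[To3]{To3} Y. Toda, Categorical Donaldson-Thomas theory for local surfaces, arXiv:1907.09076.

\bibitem[Ul]{Ul} D. Ulmer, Rational curves on elliptic surfaces, \emph{J. Algebraic Geom.} 26 (2017).

\bibitem[VW]{VW} C. Vafa and E. Witten, A strong coupling test of S-duality, \emph{Nuclear Phys. B} 431 (1994).

\bibitem[Yo1]{Yo1} K. Yoshioka, Moduli spaces of stable sheaves on abelian surfaces, \emph{Math. Ann.} 321 (2001).

\bibitem[Yo2]{Yo2} K. Yoshioka, Moduli spaces of twisted sheaves on a projective variety, \emph{Adv. Stud. Pure Math.} 45 (2006).

\end{thebibliography}

\end{document}
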